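\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\bf\Large Finite generation of critically $k$-frustrated signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signed graph is critically $k$-frustrated if it is edge-minimal with frustration index $k$. Cappello, Naserasr, Steffen and Wang conjectured that, up to subdivision and decomposition, there are finitely many of them for each $k$, and they classified two subfamilies for $k=3$. The conjecture was recently refuted for all $k\geq 4$.

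We show that finiteness holds for every $k$, with a polynomial bound, once identification of vertices is allowed along with subdivision. Every critically $k$-frustrated signed graph, decomposable or not, arises by these two operations from one with fewer than $12k^4$ edges. In particular, it has fewer than $8k^4$ vertices of odd degree. For the irreducible ones without two edge-disjoint negative cycles, we lower the known bound on the number of edges from $4k^2-2k-3$ to $\frac95(2k^2-k-2)$, and we show that there are $2^{\Theta(k^2)}$ of them.
\end{abstract}

\section{Introduction}

All graphs are finite and may have loops and parallel edges. For $X\subseteq V(G)$, the \emph{edge-cut} $\partial(X)$ is the set of edges with exactly one end in $X$. If $G$ has $c(G)$ components, then its \emph{cycle rank} is
$$\beta(G)=|E(G)|-|V(G)|+c(G).$$
Adding edges or identifying vertices never lowers the cycle rank.

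A \emph{signed graph} $(G,\sigma)$ consists of a graph $G$ and a \emph{signature} $\sigma:E(G)\to\{+,-\}$. Isolated vertices of signed graphs are discarded. The sign of a walk is the product of the signs of the edges it traverses, and $(G,\sigma)$ is \emph{balanced} if all of its cycles are positive. \emph{Switching} at $X$ reverses the signs on $\partial(X)$ and produces an \emph{equivalent} signature. The \emph{frustration index} $\ell(G,\sigma)$ is the least number of negative edges in a signature equivalent to $\sigma$. A signature attaining it is \emph{minimum}, and $(G,\sigma)$ is \emph{$k$-frustrated} if $\ell(G,\sigma)=k$. Signed graphs are counted up to switching and isomorphism.

\subsection{Critically $k$-frustrated signed graphs}

The following notion is due to Cappello and Steffen~\cite{CS22}.

\begin{definition}
For $k\geq1$, a $k$-frustrated signed graph is \emph{critically $k$-frustrated} if the deletion of any edge leaves a $(k-1)$-frustrated signed graph.
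\end{definition}

Equivalently, each edge is negative in some minimum signature~\cite{CS22}. Such a signed graph has no bridge, and every signed graph of frustration index at least $k$ contains one as a subgraph.

A critically $k$-frustrated signed graph is \emph{decomposable} if it is the edge-disjoint union of two or more critically frustrated signed graphs whose indices add up to $k$. To \emph{subdivide} $t$ parallel $xy$-edges of one sign is to replace them by a new vertex, joined to $x$ by $t$ edges of that sign and to $y$ by $t$ positive edges. This operation and its inverse preserve the frustration index and criticality~\cite{CS22}. A signed graph is \emph{irreducible} if, up to switching, it does not result from this operation. We need only the case $t=1$: an \emph{edge-subdivision} is obtained by replacing edges with paths of the same sign.

Let $\mathcal{L}(k)$ be the family of irreducible critically $k$-frustrated signed graphs. Its non-decomposable members form $\mathcal{L}^*(k)$, and its members without two edge-disjoint negative cycles form $\mathcal{S}^*(k)$. Cappello, Naserasr, Steffen and Wang proved the next theorem as evidence for the conjecture that follows it.

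\begin{theorem}{\rm\cite{CNSW}}\label{thm:source}
The family $\mathcal{S}^*(3)$ has two members, and $\mathcal{L}^*(3)$ has ten planar members.
\end{theorem}

\begin{conjecture}{\rm\cite{CNSW}}\label{conj}
For each $k$, the family $\mathcal{L}^*(k)$ has finitely many members.
\end{conjecture}

The conjecture holds for $k\leq 3$, see Cappello's thesis~\cite{C23}. Zhiqian Wang showed that $\mathcal{S}^*(4)$ and $\mathcal{S}^*(5)$ are finite~\cite{W1}, and then obtained the following results.

\begin{theorem}{\rm\cite{W2,W3}}\label{thm:Wang}
\begin{enumerate}[label=(\arabic*)]
\item For $k\geq3$, each member of $\mathcal{S}^*(k)$ has at least $2k^2-k$ and at most $4k^2-2k-3$ edges.
\item For $k\geq 2$, each planar member of $\mathcal{L}^*(k)$ has at most $6k-6$ edges.
\item For $k\geq4$, the family $\mathcal{L}^*(k)$ is infinite.
\end{enumerate}
\end{theorem}

In the dual language of $k$-irreducible triangulations of the projective plane, an upper bound of $4k^2$ in (1) had been proved by Delecroix, Fontaine and de Mesmay~\cite{DFM}.

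Thus the two classes of Theorem~\ref{thm:source}, both of which live on a fixed surface, are finite for all $k$, while Conjecture~\ref{conj} is false. Our main result is a finiteness theorem that covers all critically $k$-frustrated signed graphs. Let $\mathcal{B}(k)$ be the finite set of critically $k$-frustrated signed graphs with fewer than $12k^4$ edges.

\begin{theorem}\label{thm:main}
Let $k\geq1$. Every critically $k$-frustrated signed graph is obtained from an edge-subdivision of a member of $\mathcal{B}(k)$ by identifying vertices. Moreover, it has fewer than $8k^4$ vertices of odd degree.
\end{theorem}

Subdividing edges and then identifying vertices is how an infinite subfamily of $\mathcal{L}(3)$ is built in~\cite{CNSW}, and the counterexamples of~\cite{W3} have the same form. Theorem~\ref{thm:main} says that there is no other source of infinite families. It also tells us on which classes Conjecture~\ref{conj} is true.

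\begin{corollary}\label{cor:main}
Let $k\geq1$.
\begin{enumerate}[label=(\arabic*)]
\item A family of critically $k$-frustrated signed graphs is finite if and only if the number of vertices of even degree is bounded on it. In particular, $\mathcal{L}(k)$ has finitely many cubic members.
\item A signed graph has frustration index at least $k$ if and only if one of its subgraphs is obtained from an edge-subdivision of a member of $\mathcal{B}(k)$ by identifying vertices.
\end{enumerate}
\end{corollary}

Our second result improves Theorem~\ref{thm:Wang}(1) and estimates, for all large $k$, the first of the two numbers in Theorem~\ref{thm:source}.

\begin{theorem}\label{thm:S}
For $k\geq2$, each member of $\mathcal{S}^*(k)$ has at most $\frac95(2k^2-k-2)$ edges. Furthermore, $|\mathcal{S}^*(k)|=2^{\Theta(k^2)}$.
\end{theorem}

We also show that the lower bound $2k^2-k$ is attained for infinitely many $k$, and we exhibit a member of $\mathcal{S}^*(k)$ with $3k(k-1)$ edges. Hence the best leading coefficient in Theorem~\ref{thm:S} lies between $3$ and $\frac{18}5$, and the best exponent in Theorem~\ref{thm:main} lies between $2$ and $4$. We determine neither of them.

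\medskip
Section~\ref{sec:link} proves a theorem on disjoint paths in unsigned graphs, from which Section~\ref{sec:gen} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. The two parts of Theorem~\ref{thm:S} are proved in Sections~\ref{sec:size} and~\ref{sec:constr}, which do not depend on Sections~\ref{sec:link} and~\ref{sec:gen}.

\section{Sparse subgraphs preserving linkages}\label{sec:link}

Graphs in this section are unsigned and may have isolated vertices. We write $\kappa_D(A,B)$ for the largest number of vertex-disjoint $A$--$B$ paths in a graph $D$. For $T\subseteq V(D)$, let $D/T$ be obtained by identifying all vertices of $T$, keeping every edge, and put $\beta_T(D)=\beta(D/T)$.

\begin{theorem}\label{thm:link}
Let $T$ be a set of $t\geq2$ vertices of a graph $D$. Then $D$ has a spanning subgraph $H$ with $\beta_T(H)\leq\binom t2\binom{t+1}2$ such that $\kappa_H(A,B)=\kappa_D(A,B)$ for every partition $(A,B)$ of $T$.
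\end{theorem}

Two earlier results are close to this one. Chekuri and Chuzhoy~\cite{CC15} preserve two prescribed linkages with $O(t^4)$ branch vertices, whereas here exponentially many are preserved at once. Kratsch and Wahlstr\"om~\cite{KW20} use linear algebra to find $O(t^3)$ vertices containing a minimum cut for every partition, but this does not provide a sparse subgraph carrying the paths. Finiteness statements of this type are often deduced from well-quasi-ordering, for instance from~\cite{RS10}, which gives no bound. We instead attach a prime ideal to each subgraph and use the standard bound on the length of chains of prime ideals.

\subsection{The ideal of a rooted graph}

A \emph{weighting} $w$ of a graph $H$ assigns a real number $w_v>0$ to each vertex and a real number $w_e\geq0$ to each edge. Let $M_w$ be the symmetric matrix of the positive definite quadratic form
$$\sum_{v\in V(H)}w_vx_v^2+\sum_{e=uv\in E(H)}w_e(x_u-x_v)^2.$$
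A \emph{rooted graph} $(H,r)$ is a graph with a sequence $r=(r_1,\dots,r_n)$ of $n\geq 1$ vertices, not necessarily distinct. Its \emph{Green matrix} for $w$ is the $n\times n$ matrix with entries $M_w^{-1}[r_i,r_j]$. Let $\mathcal{R}_n$ be the real polynomial ring in the $\binom{n+1}2$ entries of a symmetric $n\times n$ matrix. We denote by $I(H,r)$, or by $I(H)$ if the roots are clear, the ideal of all polynomials in $\mathcal{R}_n$ that vanish on every Green matrix of $(H,r)$.

\begin{lemma}\label{lem:chain}
The ideal $I(H,r)$ is prime. A strictly decreasing sequence of such ideals in $\mathcal{R}_n$ has at most $\binom{n+1}2$ terms.
\end{lemma}

\begin{proof}
The entries of the Green matrix are rational functions of $w$, defined at every weighting, and the set of weightings has non-empty interior. So $I(H,r)$ is the kernel of a homomorphism from $\mathcal{R}_n$ to a field of rational functions, and is therefore prime. It is not maximal, since $w$ and $2w$ have different Green matrices. As $\mathcal{R}_n$ has Krull dimension $\binom{n+1}2$, a chain of non-maximal prime ideals has at most that many terms.
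\end{proof}

We need the effect of identifying vertices. Let $H'$ arise from $H$ by identification along a surjection $\pi:V(H)\to V(H')$. A weighting $w$ of $H$ induces a weighting $w'$ of $H'$, in which the weights of identified vertices are added, and every weighting of $H'$ arises in this way. Let $P$ be the $V(H)\times V(H')$ incidence matrix of $\pi$, so that $M_{w'}=P^{\top}M_wP$. Let the columns of $Q$ be a basis of $\ker P^{\top}$, and put $\Sigma=M_w^{-1}$. Then
\begin{equation}\label{eq:ident}
PM_{w'}^{-1}P^{\top}=\Sigma-\Sigma Q\,(Q^{\top}\Sigma Q)^{-1}Q^{\top}\Sigma .
\end{equation}
Indeed, both sides send $M_wP$ to $P$ and $Q$ to $0$, and the columns of $M_wP$ and $Q$ together form a basis. The $(u,v)$-entry of the left side is $M_{w'}^{-1}[\pi(u),\pi(v)]$.

\begin{lemma}\label{lem:minor}
Suppose that $(H',r')$ is obtained from $(H,r)$ by deleting edges, contracting edges, and deleting isolated vertices that are not roots, where $r'$ is the image of $r$. Then $I(H,r)\subseteq I(H',r')$.
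\end{lemma}

\begin{proof}
It suffices to show, for a single operation, that each Green matrix of $(H',r')$ is a limit of Green matrices of $(H,r)$. A deleted edge can be given weight $0$, and an isolated vertex that is not a root has no effect. Suppose that a non-loop edge $e=uv$ is contracted. A given weighting of $H'$ is induced by a weighting of $H-e$, with matrix $M=\Sigma^{-1}$, say. Give $e$ the weight $\lambda$, and let $q$ be the difference of the unit vectors at $u$ and $v$. Then
$$(M+\lambda qq^{\top})^{-1}=\Sigma-\frac{\lambda\,\Sigma qq^{\top}\Sigma}{1+\lambda\, q^{\top}\Sigma q}.$$
As $\lambda\to\infty$, this tends to the right side of~\eqref{eq:ident} with $Q=q$.
\end{proof}

Let $L$ be rooted at the concatenation $(a,c)$ of two sequences, and let $R$ be rooted at $(s,b)$, where each of $c$ and $s$ consists of $f$ distinct vertices. We define $L\circ R$ by taking the disjoint union and identifying $c_i$ with $s_i$ for $1\leq i\leq f$. It is rooted at $(a,b)$.

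\begin{lemma}\label{lem:glue}
Let $L'$ be rooted at sequences of the same lengths as $a$ and $c$, the second again without repetition. If $I(L')=I(L)$, then $I(L'\circ R)=I(L\circ R)$.
\end{lemma}

\begin{proof}
Fix a weighting of $R$, and let $S$ be the Green matrix of $(R,s)$, which is positive definite. Apply~\eqref{eq:ident} to the disjoint union of $L$ and $R$, taking as columns of $Q$ the differences of the unit vectors at $c_i$ and $s_i$. If $Z$ is the Green matrix of $L$, then $Q^{\top}\Sigma Q=Z[c,c]+S$. Hence the Green matrix of $L\circ R$ equals $\Phi(Z)$, where each entry of $\Phi$ is a polynomial divided by $\delta(Z)=\det(Z[c,c]+S)$. The same $\Phi$ serves for $L'$, and $\delta$ is positive on all Green matrices.

Let $p\in I(L'\circ R)$. The polynomial $\delta^{\deg p}\cdot(p\circ\Phi)$ lies in $I(L')=I(L)$, so $p(\Phi(Z))=0$ for every Green matrix $Z$ of $L$. As the weighting of $R$ was arbitrary, $p\in I(L\circ R)$. The other inclusion is symmetric.
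\end{proof}

The next lemma is known in the theory of Gaussian graphical models, see~\cite{STD10}.

\begin{lemma}\label{lem:rank}
Let $H$ be rooted at the vertices of $T$, and let $(A,B)$ be a partition of $T$. Then $\kappa_H(A,B)$ is the largest rank of $M_w^{-1}[A,B]$ over all weightings $w$. In particular, it is determined by $I(H)$.
\end{lemma}

\begin{proof}
Put $\kappa=\kappa_H(A,B)$. By Menger's theorem, $V(H)$ has a partition $(X,C,Y)$ with $|C|=\kappa$, $A\subseteq X\cup C$, $B\subseteq C\cup Y$, and no edge between $X$ and $Y$. Suppose that $y$ is a vector supported on $B$ and that $x=M_w^{-1}y$ vanishes on $C$. Then $M_w[X,X]\,x_X=0$, so $x$ vanishes on $A$. Thus the kernel of $M_w^{-1}[A,B]$ contains that of $M_w^{-1}[C,B]$, and the rank is at most $\kappa$.

Now give weight $1$ to the edges of $\kappa$ disjoint $A$--$B$ paths and weight $0$ to all other edges. Each path gives a tridiagonal block of $M_w$ with non-zero entries next to the diagonal, so the corner entry of its inverse is non-zero. The ends of the paths therefore index a non-singular diagonal submatrix of $M_w^{-1}[A,B]$ of order $\kappa$.

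Finally, $\kappa<f$ holds if and only if all $f\times f$ minors of the $A\times B$ block lie in $I(H)$.
\end{proof}

\subsection{An augmentation step}

In the next lemma $D$ is obtained from a loopless graph containing $T$ by subdividing every edge once. The new vertices are called \emph{midpoints}. Spanning subgraphs of $D$ are rooted at the $t$ vertices of $T$.

\begin{lemma}\label{lem:step}
Let $H$ be a spanning subgraph of $D$ with $\kappa_H(A,B)<\kappa_D(A,B)$ for some partition $(A,B)$ of $T$. Then $D$ has a spanning subgraph $H'$ such that
$$I(H')\subsetneq I(H)\qquad\text{and}\qquad \beta_T(H')\leq\beta_T(H)+\tbinom{t+1}2.$$
\end{lemma}

\begin{proof}
Put $f=\kappa_H(A,B)+1$. Choose a minimal set $F\subseteq E(D)\setminus E(H)$ such that $K=H+F$ satisfies $\kappa_K(A,B)\geq f$. Then $\kappa_K(A,B)=f$, and any $f$ disjoint $A$--$B$ paths of $K$ use all edges of $F$. Fix such paths $P_1,\dots,P_f$, directed from $A$ to $B$, and let $P$ be their union. By Lemmas~\ref{lem:minor} and~\ref{lem:rank}, $I(K)\subsetneq I(H)$. We shall delete edges of $K$, possibly including edges of $H$, without changing its ideal.

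Extend a spanning forest of $H/T$ to one of $K/T$, and let $F_0$ be the set of edges of $F$ outside this forest. Then
$$m:=|F_0|=\beta_T(K)-\beta_T(H),$$
and $F_0$ contains no non-empty edge-cut of $K/T$. We may assume that $m\geq1$, as otherwise $H'=K$ works. Each edge of $F_0$ is incident with exactly one midpoint. No two share their midpoint, for they would form an edge-cut. Let $Z$ be the set of these $m$ midpoints.

\medskip\noindent
\textbf{Step 1: a chain of separations.}
Call a pair $(X,Y)$ of vertex sets \emph{tight} if $X\cup Y=V(K)$, $A\subseteq X$, $B\subseteq Y$, no edge of $K$ joins $X\setminus Y$ to $Y\setminus X$, and the \emph{separator} $X\cap Y$ has size $f$. The separator then has exactly one vertex on each $P_i$. The earlier vertices of $P_i$ lie in $X\setminus Y$ and the later ones in $Y\setminus X$.

Each $z\in Z$ lies in the separator of a tight pair, by Menger's theorem applied to $K-z$. On the other hand,
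\begin{equation}\label{eq:one}
\text{the separator of a tight pair contains at most one vertex of $Z$.}
\end{equation}
Indeed, a vertex of $Z$ is not in $T$ and has degree at most $1$ in $H$, so it lies on no $A$--$B$ path of $H$. Thus the vertices of the separator outside $Z$ meet $f-1$ disjoint paths.

If $(X,Y)$ and $(X',Y')$ are tight, consider $(X\cap X',Y\cup Y')$ and $(X\cup X',Y\cap Y')$. Every vertex lies in as many of the two new separators as of the two old ones. Each new separator has size at least $f$, so both new pairs are tight. Choose $m$ tight pairs $(X_j,Y_j)$ whose separators cover $Z$, with $\sum_j(|X_j|-|Y_j|)^2$ as large as possible. The above replacement, applied to two pairs that are not nested, would increase this sum. So we may number the pairs so that
$$X_1\subseteq\dots\subseteq X_m\qquad\text{and}\qquad Y_1\supseteq\dots\supseteq Y_m.$$
Put $C_j=X_j\cap Y_j$, and list its vertices in the order of the paths $P_1,\dots,P_f$. By~\eqref{eq:one}, $C_j$ contains exactly one vertex $z_j$ of $Z$, and $z_1,\dots,z_m$ are distinct.

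Put $X_{m+1}=V(K)$ and $K_0=K[X_1]$. For $1\leq j\leq m$, let the \emph{layer} $K_j$ be $K[Y_j\cap X_{j+1}]$ without the edges that have both ends in $C_j$. Then $K[X_{j+1}]=K[X_j]\cup K_j$, and these two parts share the vertices of $C_j$ and nothing else. For $1\leq j<m$, the layer $K_j$ meets $P_i$ in its segment from $C_j$ to $C_{j+1}$, which may be a single vertex.

\medskip\noindent
\textbf{Step 2: for $1\leq j<m$, some path of $K_j$ joins two different paths $P_i$.}
Suppose not. Let $z_{j+1}$ lie on $P_i$, let $c$ be the vertex of $C_j$ on $P_i$, and let $U$ be the vertex set of the component of $K_j$ containing these two vertices. Then $U\cap C_j=\{c\}$ and $U\cap C_{j+1}=\{z_{j+1}\}$, and $c\neq z_{j+1}$ by~\eqref{eq:one}. The set $U'=U\setminus\{z_{j+1}\}$ lies in $X_{j+1}\setminus Y_{j+1}$. So it avoids $B$, and all its neighbors in $K$ belong to $X_j\cup U$. It follows that $(X_j\cup U,\,Y_j\setminus U')$ is tight, with separator $(C_j\setminus\{c\})\cup\{z_{j+1}\}$. By~\eqref{eq:one}, we must have $c=z_j$.

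The vertices of $U\setminus\{z_j,z_{j+1}\}$ lie outside $X_j\cup Y_{j+1}$, so they are not in $T$ and all their edges belong to $K_j$. Since $z_j$ and $z_{j+1}$ are midpoints, $U$ avoids $T$, and $\partial_K(U)$ consists of the edge of $P_i$ entering $z_j$ and the edge of $P_i$ leaving $z_{j+1}$. Midpoints are not adjacent, so removing $z_j$ or $z_{j+1}$ from $U$ replaces the cut edge at that midpoint by its other edge. Therefore the two edges of $F_0$ at $z_j$ and $z_{j+1}$ form an edge-cut of $K/T$, a contradiction.

Let $Q_j$ be a shortest path of $K_j$ joining two different paths $P_i$. It has no edge in $P$.

\medskip\noindent
\textbf{Step 3: discarding layers.}
Let $W_j$ be the spanning subgraph of $K_j$ formed by its edges in $P$. We define spanning subgraphs $L_j$ of $K[X_j]$, rooted at $(A,C_j)$, starting with $L_1=K_0$. Given $L_j$ with $j<m$, root both $L_j\cup K_j$ and $L_j\cup W_j$ at $(A,C_{j+1})$. Contracting the edges of $W_j$ moves $C_{j+1}$ onto $C_j$, so Lemma~\ref{lem:minor} gives
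$$I(L_j\cup K_j)\subseteq I(L_j\cup W_j)\subseteq I(L_j).$$
If the three ideals are equal, we \emph{discard} the layer and put $L_{j+1}=L_j\cup W_j$. Otherwise we \emph{keep} it and put $L_{j+1}=L_j\cup K_j$. In both cases $I(L_{j+1})=I(L_j\cup K_j)$. Finally, let $H'=L_m\cup K_m$.

Let $R_j=K_j\cup\dots\cup K_m$, rooted at $(C_j,B)$. By Lemma~\ref{lem:glue},
$$I(L_{j+1}\circ R_{j+1})=I\big((L_j\cup K_j)\circ R_{j+1}\big)=I(L_j\circ R_j).$$
As $L_1\circ R_1=K$ and $L_m\circ R_m=H'$, we obtain $I(H')=I(K)\subsetneq I(H)$.

The graphs $L_j$ have $|A|+f\leq t$ roots, and the sequence $I(L_1)\supseteq I(L_2)\supseteq\cdots$ drops strictly at each kept layer. By Lemma~\ref{lem:chain}, at most $\binom{t+1}2-1$ of the layers $K_1,\dots,K_{m-1}$ are kept, so at least $m-\binom{t+1}2$ are discarded. The paths $Q_j$ of the discarded layers share no edges with one another or with $H'$. Their ends lie on $P$, which is contained in one component of $H'/T$. Adding them to $H'$ one at a time therefore raises $\beta_T$ each time. Hence
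$$\beta_T(H')\leq\beta_T(K)-m+\tbinom{t+1}2=\beta_T(H)+\tbinom{t+1}2,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Delete the loops of $D$ and subdivide every other edge once. This changes no value $\kappa_D(A,B)$. Start from the edgeless spanning subgraph $H_0$, which has $\beta_T(H_0)=0$, and apply Lemma~\ref{lem:step} as long as possible. The Green matrices of $H_0$ are the positive diagonal matrices. So $I(H_0)$ is generated by the off-diagonal variables and has height $\binom t2$. Each step passes to a strictly smaller prime ideal, so the process stops after at most $\binom t2$ steps.

The last subgraph preserves all values $\kappa_D(A,B)$ and has $\beta_T\leq\binom t2\binom{t+1}2$. Let $H$ consist of the original vertices and those original edges both of whose halves lie in it. This neither destroys an $A$--$B$ path nor raises $\beta_T$.
\end{proof}

\section{Generation of critically $k$-frustrated signed graphs}\label{sec:gen}

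A \emph{detachment} of $(G,\sigma)$ is a signed graph $(G',\sigma)$, with the same edges and signs, from which $(G,\sigma)$ is obtained by identifying vertices. Every edge-cut of $G$ is an edge-cut of $G'$, which gives the following.

\begin{observation}\label{obs:det}
If $(G',\sigma)$ is a detachment of $(G,\sigma)$, then signatures that are equivalent on $G$ are equivalent on $G'$, and $\ell(G',\sigma)\leq\ell(G,\sigma)$.
\end{observation}

Suppose that the negative edges of $(G,\sigma)$ are $x_1y_1,\dots,x_ky_k$. Let $G^\circ$ be obtained by replacing each $x_iy_i$ with a pendant edge $a_i$ at $x_i$ and a pendant edge $b_i$ at $y_i$, each ending in a new leaf. Put $T=\{a_1,b_1,\dots,a_k,b_k\}$. A partition $(A,B)$ of $T$ is \emph{transversal} if it separates $a_i$ from $b_i$ for every $i$. The next lemma is the reformulation used in iterative compression algorithms for bipartization~\cite{RSV04,GGHNW06}.

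\begin{lemma}\label{lem:compress}
We have $\ell(G,\sigma)=k$ if and only if, for each transversal partition $(A,B)$, the graph $G^\circ$ has $k$ edge-disjoint paths from the leaves of $A$ to the leaves of $B$.
\end{lemma}

\begin{proof}
Consider the sets $X\subseteq V(G^\circ)$ that contain, for every $i$, exactly one of the leaves of $a_i$ and $b_i$. Switch $(G,\sigma)$ at $X\cap V(G)$. A positive edge becomes negative exactly when it lies in $\partial_{G^\circ}(X)$. If $x_iy_i$ stays negative, then this cut contains exactly one of $a_i$ and $b_i$. Otherwise it contains both or neither, and neither can be achieved by exchanging the two leaves. So $\ell(G,\sigma)$ is the minimum of $|\partial_{G^\circ}(X)|$ over these sets, and the lemma follows from Menger's theorem.
\end{proof}

\begin{theorem}\label{thm:det}
For $k\geq 1$, every $k$-frustrated signed graph $(G,\sigma)$ has a $k$-frustrated detachment $(G',\sigma)$ with $\beta(G')\leq4k^4-k^2$.
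\end{theorem}

\begin{proof}
By Observation~\ref{obs:det}, we may assume that $\sigma$ is a minimum signature. Define a graph $D$ on the vertex set $E(G^\circ)$ as follows. For each $v\in V(G)$ and each pair of edge-ends at $v$, join the two corresponding edges of $G^\circ$ by an edge labeled with this pair. Edge-disjoint paths of $G^\circ$ give vertex-disjoint paths of $D$. So, by Lemma~\ref{lem:compress}, $\kappa_D(A,B)=k$ for every transversal partition. Theorem~\ref{thm:link} gives a spanning subgraph $H$ of $D$ with the same property and with
$$\beta_T(H)\leq\tbinom{2k}2\tbinom{2k+1}2=4k^4-k^2.$$

For $v\in V(G)$, the labels of the edges of $H$ define a graph $J_v$ on the edge-ends at $v$. Let $G'$ be the detachment in which each $v$ is replaced by one vertex for every component of $J_v$. Two edges that are adjacent in $H$ share a vertex in $(G')^\circ$. Hence the vertex set of an $A$--$B$ path of $H$ is the edge set of a connected subgraph of $(G')^\circ$, and this subgraph contains a path from a leaf of $A$ to a leaf of $B$. By Lemma~\ref{lem:compress}, $\ell(G',\sigma)=k$.

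Let $H^*$ be obtained from $H$ by identifying $a_i$ with $b_i$ for every $i$. Then $V(H^*)=E(G')$ and $c(H^*)=c(G')$. A vertex of degree $d$ in $G'$ is a component of some $J_v$ with $d$ vertices, and so it accounts for at least $d-1$ edges of $H^*$. Thus $|E(H^*)|\geq2|E(G')|-|V(G')|$, which gives $\beta(G')\leq\beta(H^*)\leq\beta_T(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G,\sigma)$ be critically $k$-frustrated, and take $(G',\sigma)$ from Theorem~\ref{thm:det}. For each edge $e$ we have $\ell(G'-e,\sigma)\leq\ell(G-e,\sigma)=k-1$. So $(G',\sigma)$ is critically $k$-frustrated, and in particular it has no vertex of degree $1$. It is therefore an edge-subdivision of a critically $k$-frustrated signed graph $(G_0,\sigma_0)$ in which each component is a single loop or has minimum degree at least $3$.

Such a component, of cycle rank $\beta$, has at most $3\beta$ edges and at most $2\beta$ vertices. Since $\beta(G_0)=\beta(G')<4k^4$, we get $|E(G_0)|<12k^4$ and $|V(G_0)|<8k^4$. Each vertex of odd degree in $G$ is the image of a vertex of odd degree in $G'$, and the latter is a vertex of $G_0$.
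\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) A critically $k$-frustrated signed graph with $p$ vertices of even degree has fewer than $8k^4+p$ vertices. Edges with the same ends and the same sign are negative together in some minimum signature, so there are at most $k$ of them. This leaves finitely many possibilities for each $p$. The converse is trivial.

(2) If the index is at least $k$, apply Theorem~\ref{thm:main} to a critically $k$-frustrated subgraph. The converse follows from Observation~\ref{obs:det}.
\end{proof}

\section{Size of the members of $\mathcal{S}^*(k)$}\label{sec:size}

Throughout this section $k\geq2$. A signed graph is \emph{projective} if it is embedded in the projective plane so that its negative cycles are exactly its non-contractible cycles. The same then holds for closed walks. We use two known results.

\begin{theorem}{\rm\cite{CS22}}\label{thm:CS}
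Every member of $\mathcal{S}^*(k)$ is cubic and has a projective embedding. Deleting the negative edges of a minimum signature leaves a connected planar graph.
\end{theorem}

\begin{theorem}{\rm(Lins~\cite{L81})}\label{thm:Lins}
In an Eulerian graph embedded in the projective plane, the largest number of edge-disjoint non-contractible cycles equals the least number of edges meeting all non-contractible cycles.
\end{theorem}

Any two non-contractible cycles meet, and in a cubic graph they then share an edge. Also, cubic signed graphs are irreducible. By passing to a critically $k$-frustrated subgraph and suppressing its vertices of degree $2$, we get the following.

\begin{observation}\label{obs:contains}
Every cubic projective signed graph of frustration index at least $k$ contains an edge-subdivision of a member of $\mathcal{S}^*(k)$.
\end{observation}

The next lemma is a form of the double cover argument of~\cite{CNSW}.

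\begin{lemma}\label{lem:cover}
Suppose that $2k$ negative closed walks of a critically $k$-frustrated signed graph together traverse each edge at most twice. Then they traverse each edge exactly twice, and no walk repeats an edge. Moreover, in every minimum signature each walk has exactly one negative edge.
\end{lemma}

\begin{proof}
In a minimum signature each walk traverses a negative edge, while the $k$ negative edges are traversed at most $2k$ times in total. So each walk makes exactly one such traversal, and each negative edge is traversed twice. Every edge is negative in some minimum signature.
\end{proof}

Fix $(G,\sigma)\in\mathcal{S}^*(k)$ with a projective embedding. Doubling all edges doubles the frustration index, which is also the least number of edges meeting all negative cycles. By Theorem~\ref{thm:Lins} and Lemma~\ref{lem:cover}, $G$ thus has $2k$ negative cycles covering each edge exactly twice.

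Thicken the vertices of $G$ to small discs and the edges to narrow bands. For $X\subseteq E(G)$, let $\mathcal{A}(X)$ be the system of closed curves obtained from the boundary of this neighborhood by making the two sides of each band of $X$ cross once. These curves follow closed walks of $G$ that together traverse each edge twice. Conversely, a double cover of a cubic graph by cycles uses each pair of edges at a vertex exactly once, so it is described by $\mathcal{A}(X)$ for some $X$.

A \emph{simple arrangement of pseudolines} is a family of simple non-contractible closed curves, any two of which meet in exactly one point and no three of which share a point. The structure in the next lemma also underlies~\cite{DFM} and~\cite{W2}; the latter obtains it from a theorem of Randby~\cite{R97}. We give a direct proof.

\begin{lemma}\label{lem:pseudo}
For some $X\subseteq E(G)$, the system $\mathcal{A}(X)$ is a simple arrangement of $2k$ pseudolines.
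\end{lemma}

\begin{proof}
Choose a smallest $X$ such that $\mathcal{A}(X)$ consists of $2k$ non-contractible curves. They are simple by Lemma~\ref{lem:cover}, and any two of them cross. Suppose that two of them, $\alpha$ and $\gamma$, cross more than once. Cutting the projective plane along $\alpha$ gives a disc in which $\gamma$ is a set of disjoint chords. An outermost chord yields arcs of $\gamma$ and $\alpha$ that join the same two distinct crossings, in the bands of $e$ and $e'$, say, and together bound a disc.

Exchange these two arcs. Both curves remain non-contractible, and the two crossings can be smoothed. If the curves now turned back inside the band of $e$ or $e'$, we would get $2k$ negative closed walks avoiding that edge, contrary to Lemma~\ref{lem:cover}. So the new system is $\mathcal{A}(X\setminus\{e,e'\})$, contradicting the choice of $X$.
\end{proof}

Fix such a set $X$ and put $N=|X|=\binom{2k}2=2k^2-k$. The arrangement has $N$ crossings, $2N$ segments and $N+1$ cells. Each cell is a polygon with at least three sides. A cell is \emph{white} if it corresponds to a face of $G$, and \emph{black} if it surrounds a component of the spanning subgraph $G-X$. Each segment separates a white cell from a black one. Since the black cells are discs, $G-X$ is a forest. If $b$ is the number of black cells, then $|E(G)|-N=|V(G)|-b$, and as $G$ is cubic,
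\begin{equation}\label{eq:edges}
|E(G)|=3(N-b).
\end{equation}

Using only that white cells have at least three sides, one recovers the upper bound $2N-3$ of Theorem~\ref{thm:Wang}(1). The improvement comes from a second use of criticality.

\begin{lemma}\label{lem:ears}
Every black cell has at least two sides that do not lie on a white triangle.
\end{lemma}

\begin{proof}
The tree inside a black cell is a single vertex or has at least two leaves. So there are at least two ways to choose a vertex $v$ of this tree together with two edges $e_1,e_2\in X$ at $v$. Each choice gives a side of the cell, which joins the crossings on $e_1$ and $e_2$.

Suppose that the white cell across this side is a triangle, with its third corner on the edge $e_3$. The boundary walk of the corresponding face has the form $e_1e_2\,S\,e_3\,S'$, where the walks $S$ and $S'$ avoid $X$. The other two sides of the triangle show that each of $e_2Se_3$ and $e_3S'e_1$ is part of the cycle followed by a pseudoline. Take a minimum signature in which $e_3$ is negative. By Lemma~\ref{lem:cover}, all other edges of these two cycles are positive. So the boundary walk of the face is negative, although it is contractible. This is a contradiction.
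\end{proof}

\begin{theorem}\label{thm:size}
Every member of $\mathcal{S}^*(k)$ has at most $\frac95(2k^2-k-2)$ edges.
\end{theorem}

\begin{proof}
Let $w_3$ be the number of white triangles. The $N+1-b$ white cells have $2N$ sides in total, so $2N\geq4(N+1-b)-w_3$. By Lemma~\ref{lem:ears}, $3w_3\leq2N-2b$. Therefore
$$3(2N+4-4b)\leq3w_3\leq2N-2b,$$
that is, $b\geq\frac15(2N+6)$. Now~\eqref{eq:edges} gives $|E(G)|\leq\frac95(N-2)$.
\end{proof}

The lower bound of Theorem~\ref{thm:Wang}(1) is the inequality $|E(G)|\geq|X|$. Its case of equality is a classical problem on arrangements.

\begin{proposition}
Some member of $\mathcal{S}^*(k)$ has exactly $2k^2-k$ edges if and only if some simple arrangement of $n=2k$ pseudolines has $\frac13n(n-1)$ triangles. This happens for infinitely many $k$.
\end{proposition}

\begin{proof}
In a simple arrangement of $n\geq4$ pseudolines no segment lies on two triangles. So there are $\frac13n(n-1)$ triangles exactly when each segment lies on one. If $|E(G)|=N$, then $X=E(G)$ and all black cells are triangles, so this condition holds.

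Conversely, assume the condition. At each crossing exactly two opposite cells are triangles. Place a vertex in each triangle and an edge through each crossing. This gives a cubic projective signed graph with $N$ edges. The pseudolines are homotopic to $2k$ negative closed walks that together traverse each edge twice, so the frustration index is at least $k$. Observation~\ref{obs:contains} gives a member of $\mathcal{S}^*(k)$ with at most $N$, and hence exactly $N$, edges.

Simple arrangements with $\frac13n(n-1)$ triangles exist for infinitely many $n$~\cite{H85,R86,FR98}. For $n\geq4$ their triangles alternate sides along the $n-1$ segments of a one-sided curve, so $n$ is even.
\end{proof}

\section{Constructions of signed graphs in $\mathcal{S}^*(k)$}\label{sec:constr}

The faces of a connected unbalanced projective signed graph are discs. The sets of negative edges of its equivalent signatures are dual to the mod $2$ cycles of the dual graph that are not null-homologous. Hence the frustration index is the length of a shortest non-contractible cycle of the dual, and such cycles correspond to the minimum signatures.

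To count signed graphs by means of their embeddings, we need the embedding to be unique. For $k\geq4$ this is also shown in~\cite{W2}.

\begin{lemma}\label{lem:unique}
For $k\geq3$, a member $(G,\sigma)$ of $\mathcal{S}^*(k)$ has the same facial cycles in all of its projective embeddings.
\end{lemma}

\begin{proof}
Consider any projective embedding. A dual cycle of length at most $2$ would be contractible, and so would give an edge-cut of size at most $2$ with one side drawn in a disc. Three cycles of a double cover by negative cycles pass through a vertex on that side. Each must leave the disc and return, so the cut is traversed at least six times, which is impossible.

The dual is therefore a simple triangulation. The triangles at any of its vertices form a wheel, which is a closed disc with connected complement. So every face of $G$ is bounded by a positive induced cycle $C$ such that $G-V(C)$ is connected. Conversely, a cycle with these properties bounds a disc, and the rest of $G$ lies on one side of it. That side is not the disc, because $G$ is unbalanced, so the cycle is facial. This description of the facial cycles does not refer to the embedding.
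\end{proof}

For $k\geq2$, draw on the sphere the grid with vertices $(x,y)$, where $x\in\mathbb{Z}_{2k}$ and $0\leq y\leq k$, and with each of the rows $y=0$ and $y=k$ collapsed to a pole. The quotient by the antipodal map $\tau(x,y)=(x+k,k-y)$ lies in the projective plane. Its faces are $2k$ triangles and the squares
$$Q(x,y)=[x,x+1]\times[y,y+1],\qquad 0\leq x<k,\quad 1\leq y\leq k-2.$$
A \emph{grid triangulation} $\Delta$ is obtained by adding one diagonal to each square. The diagonal from $(x,y)$ to $(x+1,y+1)$ is called \emph{rising}. Let $G_\Delta$ be the dual of $\Delta$, with a projective signature. It is cubic and has $2k(k-1)$ vertices. An edge of $\Delta$ is \emph{essential} if it lies on a non-contractible cycle of length $k$.

\begin{lemma}\label{lem:grid}
The signed graph $G_\Delta$ is $k$-frustrated, and all vertical and diagonal edges of $\Delta$ are essential. The dual of an essential edge belongs to every $k$-frustrated subgraph of $G_\Delta$.
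\end{lemma}

\begin{proof}
A non-contractible cycle lifts to a path from some $(x,y)$ to $(x+k,k-y)$. If this path visits a pole, then its length is at least $y+(k-y)=k$. Otherwise it needs at least $k$ steps to change the first coordinate by $k$. Each vertical or diagonal edge lies on a path of length $k$ between the poles. Finally, the dual of an essential edge is negative in a minimum signature, so deleting it lowers the index.
\end{proof}

Members of $\mathcal{S}^*(k)$ for all $k$ were first obtained from Escher walls in~\cite{CS22}. The following example is included for comparison with our upper bounds.

\begin{proposition}\label{prop:large}
For $k\geq2$, some member of $\mathcal{S}^*(k)$ has $3k(k-1)$ edges.
\end{proposition}

\begin{proof}
In each square on the sphere choose the diagonal whose ends have an even sum of coordinates. This choice is invariant under $\tau$. By Lemma~\ref{lem:grid} and Observation~\ref{obs:contains}, it suffices to show that each horizontal edge $(x,y)(x+1,y)$ is essential. Applying $\tau$, we may assume that $1\leq y\leq k/2$. Start along this edge, and take one more step to the right if the sum of coordinates is then odd. Follow $k-2y$ rising diagonals, and continue to the right until $2y$ horizontal steps have been made in all. This path has length $k$ and ends at $\tau(x,y)$.
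\end{proof}

A cubic graph has no proper detachment of minimum degree at least $2$. So Proposition~\ref{prop:large} shows that neither bound in Theorem~\ref{thm:main} can be replaced by $o(k^2)$. The next result completes the proof of Theorem~\ref{thm:S}.

\begin{theorem}\label{thm:count}
Let $k\geq8$ and $h=\lfloor k/2\rfloor$. Then
$$\frac{1}{12k^2}\,2^{\binom{h-2}2}\;\leq\;|\mathcal{S}^*(k)|\;\leq\;2^{O(k^2)}.$$
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:CS} and~\ref{thm:size}, each member arises by adding $k$ negative edges to a connected planar graph with $O(k^2)$ edges. There are $2^{O(k^2)}$ such planar graphs~\cite{T63} and $2^{O(k\log k)}$ ways to add the edges. This proves the upper bound.

Let $\Omega$ be the set of squares $Q(x,y)$ with $0\leq x<y\leq h-1$. Call such a square \emph{free} if $x\geq1$ and $y\leq h-2$. There are $\binom{h-2}2$ free squares. We consider the grid triangulations in which every square that is not free, inside or outside $\Omega$, has the rising diagonal.

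For $1\leq y\leq h$, go horizontally from $(0,y)$ to $(y,y)$, diagonally to $(k-y,k-y)$, and horizontally to $(k,k-y)=\tau(0,y)$. This path has length $k$. Together with Lemma~\ref{lem:grid}, it shows that the four sides and the diagonal of each square of $\Omega$ are essential.

For each such triangulation $\Delta$, choose by Observation~\ref{obs:contains} a member $S_\Delta$ of $\mathcal{S}^*(k)$ with an edge-subdivision in $G_\Delta$, and give it the inherited embedding. By Lemma~\ref{lem:grid}, the vertices of $G_\Delta$ in the squares of $\Omega$ keep all three of their edges. So these vertices, and the edges between them, are present in $S_\Delta$. Mark in $S_\Delta$ a fixed \emph{flag} in the square $Q(0,h-1)$, that is, a vertex, an incident edge and a side of that edge.

We claim that the marked embedded graphs are pairwise non-isomorphic. Suppose that $\varphi$ is an isomorphism from $S_\Delta$ to $S_{\Delta'}$ preserving the embedding and the mark, where $\Delta\neq\Delta'$. Among the squares in which $\Delta$ and $\Delta'$ differ, choose $Q(x,y)$ with $x-y$ least. It is free. Let $\Omega'$ consist of the squares $Q(x',y')\in\Omega$ with $x'-y'<x-y$. The two triangulations agree on $\Omega'$, and each square of $\Omega'$ is connected to $Q(0,h-1)$ within $\Omega'$ by steps to the left and upwards. Since the image of a flag determines the images of the neighboring flags, $\varphi$ is the identity on all flags at vertices in $\Omega'$.

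Now let $p=(x,y+1)$. The three squares at $p$ other than $Q(x,y)$ belong to $\Omega'$. As all four belong to $\Omega$, the face of $G_\Delta$ around $p$ is a face of $S_\Delta$, and its length is the degree of $p$ in $\Delta$. The same holds for $\Delta'$, and $\varphi$ maps the one face to the other. But the two degrees differ by one. This contradiction proves the claim.

By Lemma~\ref{lem:unique}, every switching isomorphism between two of the graphs $S_\Delta$ preserves the embedding. Each $S_\Delta$ has at most $4\cdot3k(k-1)<12k^2$ flags. Hence each member of $\mathcal{S}^*(k)$ occurs for fewer than $12k^2$ of the $2^{\binom{h-2}2}$ triangulations.
\end{proof}

\end{document}
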